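\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ed}{ed}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
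\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\begin{document}

\begin{abstract}
Let \(X\) be a smooth, projective, connected variety of dimension \(n\) over a field \(k\) of characteristic not \(p\).
Haution has shown that a finite \(p\)-group of automorphisms of \(X\) embeds in \(\GL_n(k(\zeta_p))\) as soon as some Chern number of \(X\) is prime to \(p\).
His proof rests on the Karpenko--Merkurjev theorem on essential dimension.
We give a short direct proof, using localization for a group of order \(p\), the Hirzebruch--Riemann--Roch formula, and an elementary property of integer-valued polynomials.

The same proof applies to almost complex manifolds, and answers a question of Haution about their fixed points.
\end{abstract}

\title{Finite \(p\)-groups, Chern numbers and Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
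\maketitle

\section*{Introduction}

Let \(k\) be a field in which the prime \(p\) is invertible, and \(\zeta_p\) a root of unity of order \(p\) in an extension of \(k\).
Let a finite \(p\)-group \(G\) act on a smooth, projective, connected \(k\)-variety \(X\) of dimension \(n\).
Our purpose is to give a simple proof of the main theorem of \cite{Hau26}.

\begin{thm}[Haution; see (\ref{cor:main})]
\label{thm_main}
If some Chern number of \(X\) is prime to \(p\), then the image of \(G\) in \(\Aut_k(X)\) is isomorphic to a subgroup of \(\GL_n(k(\zeta_p))\).
\end{thm}

The original proof has two parts.
Assume that the action is faithful.
Twisting \(X\) by versal torsors and moving zero-cycles, Haution shows that the essential \(p\)-dimension \(\ed_p(G)\) is at most \(n\).
The representation is then supplied by the theorem of Karpenko and Merkurjev \cite{KM}, which identifies \(\ed_p(G)\) with the least dimension of a faithful representation when \(\zeta_p\in k\).
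Most of the difficulty lies in that theorem, whose proof goes through the essential dimension of gerbes, the \(K\)-theory of Severi--Brauer varieties, and the canonical dimension of their products.

None of these notions is used below.
We bound the dimension of a faithful representation directly, and the key step is the following fact.

\begin{lem}[=(\ref{lemm:polynomial})]
\label{intro:polynomial}
Let \(P\) be an integer-valued polynomial with leading term \(ux^a/a!\), where \(u\) is an integer prime to \(p\).
If a power \(d\) of \(p\) divides \(P(m)\) for all integers \(m\) prime to \(p\), then \(d\) divides \(a+1\).
\end{lem}

The example to keep in mind is \(\binom{x+d-1}{d-1}\), the Hilbert polynomial of \(\Pp^{d-1}\).

Here is how the lemma is used.
Assume that \(\zeta_p\in k\), and let \(C\simeq(\Zz/p)^r\) be the \(p\)-torsion subgroup of the center of \(G\).
A smallest faithful representation of \(G\) has \(r\) irreducible summands \(V_1,\dotsc,V_r\).
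By projectivizing \(r\) summands of \(T_X\) along a subvariety fixed by \(C\), we obtain a variety \(Y\) of dimension at most \(n-r\), with line bundles \(L_i\) on which \(C\) acts by the same scalars as on \(V_i\).
The Chern number of \(X\) gives rise to an intersection number on \(Y\) of the form
\[
\deg\big(\beta\cdot c_1(L_1)^{a_1}\dotsm c_1(L_r)^{a_r}\big)
\]
which is prime to \(p\).
Lemma~\ref{intro:polynomial}, applied to a Hilbert polynomial with respect to \(L_i\), shows that \(\dim V_i\) divides \(a_i+1\).
Hence \(\sum\dim V_i\le\dim Y+r\le n\).

Each step has a standard counterpart in topology, so that we also obtain:

\begin{thm}[see (\ref{th:almost_complex})]
\label{intro:almost_complex}
Let \(G\) act by almost complex diffeomorphisms on a closed, connected, almost complex manifold \(M\) of complex dimension \(n\), with a Chern number prime to \(p\).
Then the action factors through a subgroup of \(\GL_n(\Cc)\).
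If moreover every complex representation of \(G\) of dimension \(n\) has abelian image, then \(M^G\ne\varnothing\).
\end{thm}

This answers the question raised in the introduction of \cite{Hau26}.
For \(p\) odd and \(n<p\), the assertion on fixed points also follows from recent work of Gettig \cite[Corollary~4.1]{Get}.

Several ingredients are borrowed from earlier work.
The choice of the representations \(V_i\) is the ``minimal basis'' of \cite{KM}, and Lemma~\ref{intro:polynomial} takes the place of the divisibility properties of cycles on products of Severi--Brauer varieties established there.
The passage to fixed loci in (\ref{lemm:localization}) is the usual localization argument, in the tradition of Conner and Floyd \cite{CF}; for Chow groups modulo \(p\), see \cite{Hau19} and \cite[\S4]{Hau24}.
Euler characteristics of equivariant bundles, or their analytic versions, are used in \cite{Hau19} and \cite{Get} to study actions in dimension \(<p\).
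In particular, Gettig restricts to the fixed locus of a central element and then exploits the dimensions of the irreducible representations, as we do.
Finite differences of Hilbert polynomials were applied to a related divisibility problem, for Brauer classes, by Krashen and Lieblich \cite{KL}.
What we believe to be new is Lemma~\ref{intro:polynomial}, together with its use on the variety \(Y\).

Theorem~\ref{thm_main} is proved in the full generality of \cite[(3.8)]{Hau26}.
We do not revisit the variant for Chern numbers divisible by \(p\) \cite[Theorem~4]{Hau26}, nor the results of that paper on essential dimension itself.

\subsection*{Outline of the paper}
In \S\ref{sect:fixed}, we construct the variety \(Y\).

In \S\ref{sect:Hilbert}, we prove Lemma~\ref{intro:polynomial} and translate it into a statement on intersection numbers.

In \S\ref{sect:faithful}, we deduce Theorem~\ref{thm_main}.

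In \S\ref{sect:almost_complex}, we treat almost complex manifolds.

In Appendix~\ref{sect:irreducible}, we recall why irreducible representations of \(G\) have \(p\)-power dimension.

\section{Chern numbers and fixed loci}
\label{sect:fixed}

In this section we trade a faithful action for an action in which the central elements of order \(p\) move no point, but act nontrivially on line bundles.

\subsection*{Conventions}
The letter \(G\) always denotes a finite \(p\)-group, and \(k\) a field of characteristic not \(p\).
Except in (\ref{cor:main}), we assume that \(\zeta_p\in k\).
Representations are finite-dimensional over \(k\).
We let \(C\simeq(\Zz/p)^r\) be the group of central elements \(z\in G\) with \(z^p=1\), and \(C^*=\Hom(C,k^\times)\) the dual \(\Fp\)-vector space.

A \emph{\(G\)-variety} is a nonempty smooth projective \(k\)-scheme with a \(G\)-action which is transitive on the set of connected components.
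Thus any smooth projective \(k\)-scheme with a \(G\)-action is a disjoint union of \(G\)-varieties.
A \emph{\(G\)-bundle} is a \(G\)-equivariant vector bundle.
The map \(\deg\colon\CH(Y)\to\Zz\) is the pushforward to \(\Spec k\).

\begin{para}
\label{p:weights}
If \(z\in C\) acts trivially on a \(G\)-variety \(Y\), then each \(G\)-bundle on \(Y\) is the direct sum of the eigenbundles of \(z\).
These are \(G\)-bundles, because \(z\) is central.
When all of \(C\) acts trivially on \(Y\), we say that a \(G\)-bundle has \emph{weight} \(\lambda\in C^*\) if \(C\) acts on it through \(\lambda\).
Every \(G\)-bundle on \(Y\) is then a direct sum of \(G\)-bundles having a weight.
In particular, taking \(Y=\Spec k\), every irreducible representation of \(G\) has a weight.
\end{para}

\begin{para}
\label{p:smooth}
Let \(Y\) be a \(G\)-variety and \(z\in C\).
Since \(p\) is invertible in \(k\), the fixed locus \(Y^z\) is smooth, and its tangent bundle is the \(z\)-invariant part of \(T_Y|_{Y^z}\) \cite[Proposition~A.8.10]{CGP}.
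\end{para}

\begin{definition}
For a \(G\)-variety \(Y\), let \(R(Y)\subset\CH(Y)/p\) be the graded subring generated by the Chern classes of all \(G\)-bundles.
We call \(Y\) \emph{admissible} if \(\deg\colon R(Y)\to\Fp\) is nonzero.
For instance, a \(G\)-variety with a Chern number prime to \(p\) is admissible.
\end{definition}

\begin{para}
\label{p:connected}
An admissible \(G\)-variety \(Y\) is connected.
Indeed an element of \(R(Y)\) is \(G\)-invariant, so it has the same degree on each component, and the number of components is a power of \(p\).
\end{para}

\subsection*{Localization}

\begin{para}
\label{p:equivariant}
Let \(H=\langle z\rangle\simeq\mu_p\) be a group of order \(p\).
For a smooth quasiprojective \(k\)-scheme \(U\) with an \(H\)-action, write \(A(U)=\CH_H(U)/p\) for the equivariant Chow ring modulo \(p\) \cite{EG}.
This theory has Chern classes, proper pushforwards, the localization sequence and the self-intersection formula, just like ordinary Chow rings.
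We need two basic computations.
\begin{enumerate}[label=(\roman*)]
\item If \(H\) acts freely, then \(A(U)=\CH(U/H)/p\), which vanishes in codimension \(>\dim U\).
\item If \(H\) acts trivially, then \(A(U)=(\CH(U)/p)[t]\), where \(t\) is the first Chern class of the character \(z\mapsto\zeta_p\).
A bundle with Chern roots \(x_i\), on which \(z\) acts by \(\zeta_p^w\), has equivariant Chern roots \(x_i+wt\).
\end{enumerate}
The first is \cite[Proposition~8]{EG}.
The second holds because \((\mathbb{A}^{N+1}\smallsetminus 0)/\mu_p\) is the complement of the zero section of \(\Oc(-p)\) over \(\Pp^N\).
\end{para}

\begin{lemma}
\label{lemm:localization}
If \(Y\) is an admissible \(G\)-variety and \(z\in C\), then \(Y^z\) contains an admissible \(G\)-variety.
\end{lemma}
\begin{proof}
We may assume that \(z\ne1\), and use (\ref{p:equivariant}).
Write \(Y^z\) as a disjoint union of \(G\)-varieties \(Z_j\), with inclusions \(i_j\colon Z_j\to Y\).
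Take a product of Chern classes of \(G\)-bundles on \(Y\) whose degree \(u\) is prime to \(p\), and let \(\alpha\in A(Y)\) be the corresponding product of equivariant Chern classes.
The class \(t\alpha\) has codimension \(\dim Y+1\), hence vanishes on \(Y\smallsetminus Y^z\), where \(H\) acts freely.
So there are classes \(\beta_j\in A(Z_j)\) such that
\[
t\alpha=\sum_j(i_j)_*\beta_j,\qquad\text{and therefore}\qquad t\cdot i_j^*\alpha=e_j\beta_j,
\]
where \(e_j\) is the top equivariant Chern class of the normal bundle of \(Z_j\).

Splitting the bundles into eigenbundles, we see that \(i_j^*\alpha\) and \(e_j\) lie in \(R(Z_j)[t]\).
By (\ref{p:smooth}) the eigenvalue \(1\) does not occur in the normal bundle, so \(e_j\) is a nonzero scalar times a power of \(t\), plus a nilpotent element.
Thus \(e_j\) is invertible in \(R(Z_j)[t,t^{-1}]\), and \(\beta_j\) belongs to this ring.

Pushing the first equation forward to \(\Spec k\) gives \(ut=\sum_j\deg\beta_j\) in \(\Fp[t]\), the degree being applied to each coefficient.
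Hence \(\deg\) is nonzero on some \(R(Z_j)\).
\end{proof}

\begin{proposition}
\label{prop:Y}
Let \(X\) be an admissible \(G\)-variety of dimension \(n\), on which \(G\) acts faithfully.
Then there is an admissible \(G\)-variety \(Y\) of dimension \(\le n-r\), on which \(C\) acts trivially, and which carries a \(G\)-line bundle of each weight.
\end{proposition}
\begin{proof}
Among the admissible \(G\)-varieties contained in \(X\), let \(F\) be one of least dimension.
It is connected by (\ref{p:connected}), so (\ref{lemm:localization}) forces \(F^z=F\) for all \(z\in C\).

The weights occurring in \(T_X|_F\) span \(C^*\).
Indeed if \(z\in C\) acts trivially on \(T_X|_F\), then \(X^z\) has dimension \(n\) by (\ref{p:smooth}).
As \(X\) is smooth and connected, this means that \(X^z=X\), and so \(z=1\).

We may therefore pick nonzero weight components \(N_1,\dotsc,N_r\) of \(T_X|_F\), of ranks \(n_1,\dotsc,n_r\), whose weights form a basis of \(C^*\).
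Set
\[
Y=\Pp(N_1)\times_F\dotsb\times_F\Pp(N_r).
\]
The subbundle \(T_F\subset T_X|_F\) has trivial weight, hence \(\dim F+\sum n_i\le n\), that is, \(\dim Y\le n-r\).
The group \(C\) acts by scalars on each \(N_i\), hence trivially on \(Y\).
The tautological line bundle \(\Oc_i(-1)\) has the same weight as \(N_i\), so tensor products of these line bundles realize all weights.
Finally, for \(\alpha\in R(F)\), the pullback of \(\alpha\) multiplied by \(\prod_i c_1(\Oc_i(1))^{n_i-1}\) is an element of \(R(Y)\) with the same degree as \(\alpha\).
Thus \(Y\) is admissible.
\end{proof}

\section{Hilbert polynomials}
\label{sect:Hilbert}

In this section \(d\) denotes a power of \(p\), and \(a\ge0\) an integer.

\begin{lemma}
\label{lemm:polynomial}
Let \(P\in\Qq[x]\) be an integer-valued polynomial with leading term \(ux^a/a!\), where \(u\) is an integer prime to \(p\).
If \(d\) divides \(P(m)\) for all integers \(m\) prime to \(p\), then \(d\) divides \(a+1\).
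\end{lemma}
\begin{proof}
Let \(f\colon\Zz\to\Zz/d\) be the reduction of \(P\), and \(S\) the shift operator, given by \((Sf)(m)=f(m+1)\).
Then \((S-1)^af\) is the constant \(u\), and \((S-1)^{a+1}f=0\).

No nonzero polynomial \(Q\in(\Zz/d)[S]\) of degree \(\le a\) kills \(f\).
Indeed if \(b(S-1)^j\) is the lowest nonzero term in the expansion of \(Q\) in powers of \(S-1\), then \((S-1)^{a-j}Qf=bu\ne0\).

By assumption, the function \(S^jf\) vanishes outside \(-j+p\Zz\).
Expand the relation \((1-S)^{a+1}f=0\), multiply it by the characteristic function of \(-1+p\Zz\), and apply \(S^{-1}\).
We obtain
\[
\sum_{\substack{1\le j\le a+1\\ j\equiv1\bmod p}}(-1)^j\binom{a+1}{j}S^{j-1}f=0.
\]
The operator on the left is a polynomial in \(S\) of degree \(\le a\), hence is zero.
Its constant term is \(-(a+1)\), so \(a+1=0\) in \(\Zz/d\).
\end{proof}

\begin{para}
\label{p:HRR}
Let \(\xi\) be an integral combination of vector bundles on a smooth projective \(k\)-scheme \(Y\).
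The Hirzebruch--Riemann--Roch formula \cite[Corollary~18.3.1]{Ful} states that \(\chi(Y,\xi)=\deg(\ch(\xi)\td(T_Y))\).
\end{para}

\begin{proposition}
\label{prop:divisibility}
Let \(z\in C\) act trivially on a \(G\)-variety \(Y\).
Assume that \(d\) divides the dimension of every irreducible representation of \(G\) on which \(z\) acts nontrivially.
Let \(L\) be a \(G\)-line bundle on which \(z\) acts by \(\zeta_p\), and \(\beta\) a product of Chern classes of \(G\)-bundles on which \(z\) acts trivially.
If \(u=\deg(\beta\cdot c_1(L)^a)\) is prime to \(p\), then \(d\) divides \(a+1\).
\end{proposition}
\begin{proof}
Let \(E\) be a bundle with Chern roots \(x_i\).
The \(j\)-th elementary symmetric function of the classes \(e^{x_i}-1\) equals \(c_j(E)\) plus terms of higher codimension.
It is an integral combination of the elementary symmetric functions of the \(e^{x_i}\), which are the classes \(\ch(\Lambda^lE)\).
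Taking tensor products, we find an integral combination \(\xi\) of \(G\)-bundles on which \(z\) acts trivially, such that
\[
\ch(\xi)=\beta+\text{terms of higher codimension}.
\]
As \(\beta\) has codimension \(\dim Y-a\), it follows from (\ref{p:HRR}) that
\[
P(m)=\chi(Y,\xi\otimes L^{\otimes m})=\deg\big(\ch(\xi)\,e^{mc_1(L)}\td(T_Y)\big)
\]
is an integer-valued polynomial in \(m\), with leading term \(um^a/a!\).

For each bundle \(E\) appearing in \(\xi\), the cohomology groups \(H^q(Y,E\otimes L^{\otimes m})\) are representations of \(G\) on which \(z\) acts by \(\zeta_p^m\).
When \(m\) is prime to \(p\), their dimensions are thus divisible by \(d\), and so is \(P(m)\).
We conclude by (\ref{lemm:polynomial}).
\end{proof}

\section{Faithful representations}
\label{sect:faithful}

\begin{theorem}
\label{th:main}
If \(G\) acts faithfully on an admissible \(G\)-variety of dimension \(n\), then \(G\) has a faithful representation of dimension \(\le n\).
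\end{theorem}
\begin{proof}
Every weight occurs in the regular representation of \(G\).
So there are irreducible representations \(V_1,\dotsc,V_r\) whose weights \(\lambda_1,\dotsc,\lambda_r\) form a basis of \(C^*\).
We choose them so that \(V=V_1\oplus\dotsb\oplus V_r\) has the least possible dimension.
The representation \(V\) is faithful on \(C\), hence on \(G\), because every nontrivial normal subgroup of a \(p\)-group contains a central element of order \(p\).

Let \(z_1,\dotsc,z_r\in C\) be the dual basis: \(\lambda_i(z_i)=\zeta_p\), and \(\lambda_j(z_i)=1\) for \(j\ne i\).
Let \(W\) be an irreducible representation on which \(z_i\) acts nontrivially.
Replacing \(\lambda_i\) with the weight of \(W\) yields another basis of \(C^*\), so \(\dim W\ge\dim V_i\) by minimality.
Both dimensions are powers of \(p\) by (\ref{lemm:p-power}), hence \(\dim V_i\) divides \(\dim W\).

Now let \(Y\) be given by (\ref{prop:Y}), and let \(L_i\) be a \(G\)-line bundle of weight \(\lambda_i\) on \(Y\).
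By (\ref{p:weights}), every \(G\)-bundle on \(Y\) is a direct sum of \(G\)-bundles \(E\otimes L_1^{\otimes m_1}\otimes\dotsb\otimes L_r^{\otimes m_r}\) with \(E\) of trivial weight.
The ring \(R(Y)\) is thus generated by the classes \(c_1(L_i)\) and the Chern classes of the \(G\)-bundles of trivial weight.
Since \(Y\) is admissible, there are a product \(\beta\) of the latter classes and integers \(a_i\ge0\) such that
\[
\deg\big(\beta\cdot c_1(L_1)^{a_1}\dotsm c_1(L_r)^{a_r}\big)
\]
is prime to \(p\).
The element \(z_i\) acts by \(\zeta_p\) on \(L_i\), and trivially on all the other bundles involved.
By (\ref{prop:divisibility}) the integer \(\dim V_i\) divides \(a_i+1\), and therefore
\[
\dim V\le\sum_{i=1}^r(a_i+1)\le\dim Y+r\le n.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:main}
Let \(k\) be any field of characteristic not \(p\).
Let \(G\) act on a smooth projective \(k\)-scheme \(X\) of dimension \(n\), permuting its connected components transitively.
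If some Chern number of \(X\) is prime to \(p\), then the image of \(G\) in \(\Aut_k(X)\) is isomorphic to a subgroup of \(\GL_n(k(\zeta_p))\).
\end{corollary}
\begin{proof}
We replace \(G\) with its image.
The scheme \(X_{k(\zeta_p)}\) has the same Chern numbers as \(X\), and is a disjoint union of \(G\)-varieties of dimension \(n\) over \(k(\zeta_p)\).
One of them, say \(X'\), has a Chern number prime to \(p\).
The morphism \(X'\to X\) is finite, \'etale and equivariant, hence surjective by transitivity.
So \(G\) acts faithfully on \(X'\), and (\ref{th:main}) applies.
\end{proof}

\section{Almost complex manifolds}
\label{sect:almost_complex}

In this section \(k=\Cc\).
A \(G\)-variety now means a nonempty closed almost complex manifold, with a smooth \(G\)-action which preserves the almost complex structure and is transitive on the components.
Bundles and dimensions are complex, the group \(\CH^i(Y)\) is replaced with \(H^{2i}(Y;\Zz)\), the group \(\CH^i(Y)/p\) with \(H^{2i}(Y;\Fp)\), and \(\deg\) is evaluation on the fundamental class.

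\begin{para}
\label{p:dictionary}
Apart from formal properties of Chern classes, the proof of (\ref{th:main}) used four geometric facts.
Each remains true in this setting.
\begin{enumerate}[label=(\roman*)]
\item \emph{Fixed loci.}
The exponential map of an invariant metric shows that \(Y^z\) is a closed submanifold, whose tangent bundle is the \(z\)-invariant part of \(T_Y|_{Y^z}\).
This is a complex subbundle, so \(Y^z\) is almost complex, with a complex normal bundle.

\item \emph{Localization.}
In (\ref{lemm:localization}), we take for \(A\) the even part of Borel equivariant cohomology with coefficients in \(\Fp\).
The Thom isomorphism provides the localization sequence and the self-intersection formula.
When \(H\) acts freely on \(U\), the equivariant cohomology is that of the manifold \(U/H\), and vanishes in degrees \(>2\dim U\).
We have \(A(\mathrm{pt})=\Fp[t]\).
By the K\"unneth formula, the ring \(A(Z_j)\) contains \(R(Z_j)[t]\) and has no \(t\)-torsion, which is all that the proof requires.

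\item \emph{Projective bundles.}
An invariant connection on a \(G\)-bundle \(N\) over \(F\) splits the tangent bundle of \(\Pp(N)\) into the vertical bundle and the pullback of \(T_F\).
Both are complex, and so \(\Pp(N)\) is a \(G\)-variety.
The manifold \(Y\) of (\ref{prop:Y}) is obtained by iterating this construction.

\item \emph{Riemann--Roch.}
For a \(G\)-bundle \(E\), let \(\chi(Y,E)\) be the index of the spin\(^c\) Dirac operator of \(Y\) twisted by \(E\), formed using invariant metrics and connections.
Then (\ref{p:HRR}) is the Atiyah--Singer theorem \cite[Appendix~D]{LM}.
The kernel and cokernel of this operator are representations of \(G\), realized in the space of sections of \(\Lambda^{0,*}T_Y^*\otimes E\).
If \(z\) acts trivially on \(Y\) and by a scalar on \(E\), it acts on them by that scalar.
They replace the cohomology groups in the proof of (\ref{prop:divisibility}).
\end{enumerate}
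Therefore (\ref{p:connected}), (\ref{lemm:localization}) and (\ref{th:main}) hold in this setting, with the same proofs.
\end{para}

\begin{theorem}
\label{th:almost_complex}
Let \(G\) act by almost complex diffeomorphisms on a closed almost complex manifold \(M\) of complex dimension \(n\), with a Chern number prime to \(p\).
\begin{enumerate}[label=(\roman*)]
\item If \(M\) is connected, then the image of \(G\) in the diffeomorphism group of \(M\) is isomorphic to a subgroup of \(\GL_n(\Cc)\).
\item If every complex representation of \(G\) of dimension \(n\) has abelian image, then \(M^G\ne\varnothing\).
\end{enumerate}
\end{theorem}
\begin{proof}
(i): This is (\ref{th:main}), in view of (\ref{p:dictionary}).

(ii): We may assume that \(M\) is a \(G\)-variety, hence connected by (\ref{p:connected}).
By (i) the action factors through an abelian quotient, so we may assume that \(G\) is abelian.
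This case is classical (see \cite{tD}), and can be seen as follows.
Let \(F\subset M\) be an admissible \(G\)-variety of least dimension, and \(K\) the kernel of the action on \(F\).
Every character of \(K\) extends to \(G\).
Hence each \(K\)-isotypic component of a \(G\)-bundle on \(F\) becomes a \(G/K\)-bundle after a twist by a character of \(G\), which does not change its Chern classes.
So \(F\) is admissible for \(G/K\).
If \(G/K\) had an element of order \(p\), then (\ref{lemm:localization}) would contradict the minimality of \(F\).
Thus \(K=G\), and \(F\subset M^G\).
\end{proof}

\appendix
\section{Irreducible representations}
\label{sect:irreducible}

We include the standard proof of the following classical fact (compare \cite[Appendix~A]{Hau26}).
Recall that \(\zeta_p\in k\).

\begin{lemma}
\label{lemm:p-power}
The dimension of an irreducible representation \(V\) of \(G\) over \(k\) is a power of \(p\).
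\end{lemma}
\begin{proof}
Let \(K/k\) be the extension generated by the \(|G|\)-th roots of unity.
Since \(\zeta_p\in k\), its Galois group is a \(p\)-group.
Over an algebraic closure of \(k\), every irreducible representation of \(G\) is induced from a character of a subgroup \cite[\S11]{CR}, hence is defined over \(K\) and has \(p\)-power dimension.
As \(V\) is irreducible, the group \(\Gal(K/k)\) permutes the isotypic components of \(V_K\) transitively.
Thus \(V_K\simeq(W_1\oplus\dotsb\oplus W_s)^{\oplus m}\), where the \(W_i\) are absolutely irreducible, pairwise nonisomorphic, and of the same dimension \(w\), with \(s\) and \(w\) powers of \(p\).
Now \(V\) is a vector space over the division algebra \(\End_{k[G]}(V)\), whose dimension over \(k\) is \(sm^2\).
So \(sm^2\) divides \(\dim V=smw\).
Hence \(m\) divides \(w\), and \(smw\) is a power of \(p\).
\end{proof}

\end{document}
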